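\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{xcolor}
\usepackage{mdframed}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{remark}[lemma]{Remark}
\newtheorem{mdresult}{Result}
\newenvironment{result}{\begin{mdframed}[backgroundcolor=lightgray!40,hidealllines=true]\begin{mdresult}}{\end{mdresult}\end{mdframed}}

\newcommand{\Omgt}{\widetilde{\Omega}}
\newcommand{\Ot}{\widetilde{O}}
\newcommand{\eps}{\varepsilon}
\newcommand{\opt}{\mathrm{opt}}
\newcommand{\poly}{\mathrm{poly}}
\newcommand{\EX}{\mathbb{E}}
\newcommand{\dist}{\mathcal{D}}
\newcommand{\tv}[2]{d(#1,\,#2)}

\title{An Elementary Proof of the Space-Approximation Tradeoff\\ for Multi-Pass Streaming Set Cover}
\author{Claude}
\date{Autonomous unpublished manuscript}

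\begin{document}
\maketitle

\begin{abstract}
We revisit the space needed to approximate set cover when $m$ subsets of $[n]$ arrive in a stream. Assadi (PODS 2017) proved that a $p$-pass $\alpha$-approximation algorithm needs $\Omgt(mn^{1/\alpha}/p)$ space, even if the order of the stream is random and only the optimal value is requested. His proof combines the information complexity of set disjointness, a direct-sum argument, the information odometer, and a reduction to randomly partitioned inputs.

We give a short, self-contained proof of the full theorem that needs none of these tools. It works directly with the memory states of the algorithm, adapting the two-coordinate argument of Jayram, Kumar and Sivakumar for the Tribes function. Its ingredients are a union bound, Jensen's inequality, and the inequality $(1-x)(1-y)\ge 1-x-y$.
\end{abstract}

\section{Introduction}\label{sec:intro}

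An instance of \emph{set cover} consists of $m$ subsets of $[n]$, and its value $\opt$ is the least number of these sets with union $[n]$. In the \emph{streaming} version, first considered by Saha and Getoor~\cite{SahaG09}, an algorithm scans the list of sets a few times with much less memory than the $mn$ bits needed to store it. Running time is unrestricted, so the question is how the memory depends on the approximation ratio.

On the algorithmic side, Har-Peled et al.~\cite{HarPeledIMV16}, improving on Demaine et al.~\cite{DemaineIMV14}, obtained an $\alpha$-approximation with $O(\alpha)$ passes and $\Ot(mn^{O(1/\alpha)})$ space. On the hardness side, Nisan~\cite{Nisan02} showed that ratios below $(\log n)/2$ need $\Omega(m/p)$ space in $p$ passes, and Assadi, Khanna and Li~\cite{AssadiKL16} settled the single-pass case. Assadi~\cite{Assadi17} then determined the multi-pass tradeoff. He proved a lower bound of $\Omgt(mn^{1/\alpha}/p)$, and for integer $\alpha$ and constant $\eps>0$ he gave an $(\alpha+\eps)$-approximation in $2\alpha+1$ passes and $\Ot(mn^{1/\alpha}+n)$ space. Recently, Assadi and Sundaresan~\cite{AssadiS26} resolved the regime $\alpha\ge p$ by a simple reduction from pointer chasing. For $\alpha<p$ they refer to~\cite{Assadi17}, whose proof is, as far as we know, still the only one in the literature.

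That proof is considerably heavier than the matching algorithm. Among other tools, it uses the information odometer of Braverman and Weinstein~\cite{BravermanW15}, through a lemma of G\"o\"os et al.~\cite{GoosJPW17}. This paper asks how much of this machinery the theorem really needs.

\subsection{Our Contributions}\label{sec:results}

We prove the main theorem of~\cite{Assadi17} from first principles.

\begin{result}[Formalized as Theorem~\ref{thm:main}]\label{res:main}
For $m\le\poly(n)$ and $1\le\alpha\le(\log_2 n)/14$, estimating the optimal set cover size within a factor $\alpha$ in $p$ passes over a random order stream takes $\Omgt(mn^{1/\alpha}/p)$ space.
\end{result}

The contribution is the proof, which is complete as written and invokes no result from communication complexity or information theory. The table shows what replaces each part of the original argument.

\begin{center}
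\renewcommand{\arraystretch}{1.25}
\begin{tabular}{p{0.48\textwidth}|p{0.44\textwidth}}
\textbf{In~\cite{Assadi17}} & \textbf{Here}\\ \hline
Coupling and concentration for random sets & One union bound (Lemma~\ref{lem:gap})\\
Direct sum for internal information cost & Jensen's inequality (Lemma~\ref{lem:bits})\\
Information lower bound for disjointness, and the odometer & Three uses of a pointwise inequality (Lemmas~\ref{lem:corner} and~\ref{lem:table})\\
Reduction to randomly partitioned inputs & Two given sets lie in the same quarter of the stream with probability at most $1/4$
\end{tabular}
\end{center}

The statement also improves slightly. The range of $\alpha$ is larger than the original $o(\log n/\log\log n)$, and the exponent we obtain is $1/\lfloor\alpha\rfloor$. For example, every ratio below $2$ needs $\Omgt(mn/p)$ space.

\subsection{Technical Overview}\label{sec:techniques}

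As in~\cite{Assadi17}, we encode $r\approx m/2$ pairs $(A_i,B_i)$ of subsets of $[t]$, where $t\approx n^{1/\alpha}$, as pairs of sets $(S_i,T_i)$. The optimum is at most $2$ if some $A_i$ and $B_i$ are disjoint, and exceeds $2\alpha$ otherwise. We give each pair one common element, its \emph{witness}. Each other coordinate carries a random bit that affects only one of $A_i$ and $B_i$. We record the memory of the algorithm four times per pass. If this record has far fewer than $rt$ bits, flipping a typical random bit hardly changes its distribution.

To fool the algorithm we must make a pair disjoint. This means removing a witness, and witnesses are not among the random bits. The way around this is to compare the witness $j$ of a random pair with a random second coordinate $k$, which could equally well have been the witness. Consider the following contents of $(A_i,B_i)$ on these two coordinates, where $jk$ stands for $\{j,k\}$:
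\[
\begin{array}{ccccc}
(j,j) & \leftrightarrow & (j,jk) & & \boxed{(j,k)}\\
\updownarrow & & & &\\
(jk,j) & & \boxed{(jk,jk)} & & (jk,k)\\
 & & & & \updownarrow\\
 & & (k,jk) & \leftrightarrow & (k,k)
\end{array}
\]
Each arrow flips one random bit, so it joins two nearly indistinguishable inputs. When $S_i$ and $T_i$ lie in different quarters of the stream, closeness along two adjacent sides of a square forces closeness of all four corners. We apply this to the upper left square, the lower right square, and then the upper right square. The two boxed inputs are therefore close, although one is intersecting and the other is disjoint.

\paragraph{Origin of the ideas.} The encoding is a variant of the one in~\cite{Assadi17}, which descends from~\cite{LundY94,Nisan02}. The labelings we use for it are a biased form of universal sets~\cite{NaorSS95}. Deciding whether all $r$ pairs intersect is the \emph{Tribes} problem. Its linear communication lower bound, and the idea of playing two coordinates against each other, are due to Jayram, Kumar and Sivakumar~\cite{JayramKS03}, who work with mutual information and Hellinger distance. Other proofs appear in~\cite{HarshaJ13,Watson20}; that of Harsha and Jain also uses a pair with two common elements. Giving each coordinate a random owner comes from the disjointness proofs of~\cite{Razborov92,BarYossefJKS04}, and splitting a random stream into parts comes from~\cite{ChakrabartiCM08}. What we add is to run the Tribes argument, in an elementary form, directly on a random order set cover algorithm.

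\section{Preliminaries}\label{sec:prelim}

\paragraph{Notation.} We write $[t]=\{1,\ldots,t\}$ and $x_+=\max(x,0)$. The notations $\Ot$ and $\Omgt$ hide logarithmic factors in $m$ and $n$. The total variation distance between distributions on a finite set is
\[
\tv{P}{Q}=\tfrac12\sum_\tau|P(\tau)-Q(\tau)|=\sum_\tau\big(P(\tau)-Q(\tau)\big)_+=\max_{E}|P(E)-Q(E)|.
\]

\paragraph{The streaming model.} The sets are arranged by a uniformly random permutation $\pi$, and all $p$ passes use this order. An algorithm with space $s$ has a state in $\{0,1\}^s$ and free access to a random string $\rho$. Its next state is an arbitrary function of its current state, the current set, the time, and $\rho$. Its output is a function of the final state and $\rho$. An \emph{$\alpha$-approximation} is a value between $\opt$ and $\alpha\cdot\opt$. We put $\opt=\infty$ if there is no cover; Remark~\ref{rem:feasible} shows that such instances can be avoided.

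\paragraph{Two inequalities.} The first says that a function with few values is insensitive, in distribution, to most of its input bits. Its proof is the standard one for the maximum of sub-Gaussian variables (see, e.g.,~\cite{Massart00}).

\begin{lemma}\label{lem:bits}
Let $z$ be uniform in $\{-1,1\}^N$, and let $\Pi$ be a function of $z$ with at most $M$ values. Let $\Delta_c$ be the distance between the distributions of $\Pi$ given $z_c=1$ and given $z_c=-1$. Then
\[
\frac1N\sum_{c=1}^N\Delta_c\le\sqrt{\frac{2\ln M}{N}}.
\]
\end{lemma}
\begin{proof}
We have $\Delta_c=\sum_\tau\big|\EX[z_c\cdot\mathbf 1\{\Pi=\tau\}]\big|$. Let $\sigma_c(\tau)\in\{-1,1\}$ be the sign of the expectation in this sum, and let $\lambda=\frac1N\sum_c\Delta_c$. Then $\lambda N=\EX\langle\sigma(\Pi),z\rangle$, and Jensen's inequality gives
\[
e^{\lambda^2N}\le\EX\,e^{\lambda\langle\sigma(\Pi),z\rangle}\le\sum_\tau\EX\,e^{\lambda\langle\sigma(\tau),z\rangle}\le M(\cosh\lambda)^N\le Me^{\lambda^2N/2}.
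\]
Hence $\lambda^2N/2\le\ln M$.
\end{proof}

The second is a total variation counterpart of the cut-and-paste lemma of~\cite{BarYossefJKS04}.

\begin{lemma}\label{lem:corner}
If distributions $P,Q,Q',R$ satisfy $P(\tau)R(\tau)=Q(\tau)Q'(\tau)$ for all $\tau$, then
\[
\tv{P}{R}\le\tv{P}{Q}+\tv{P}{Q'}.
\]
\end{lemma}
\begin{proof}
Fix $\tau$ with $P(\tau)>0$ and omit it from the notation. The numbers $x=(1-Q/P)_+$ and $y=(1-Q'/P)_+$ lie in $[0,1]$, and
\[
R/P=(Q/P)(Q'/P)\ge(1-x)(1-y)\ge1-x-y.
\]
Thus $(P-R)_+\le(P-Q)_++(P-Q')_+$. This also holds when $P(\tau)=0$. Now sum over $\tau$.
\end{proof}

\section{The Space-Approximation Tradeoff for Set Cover}\label{sec:main}

This section proves the following formal version of Result~\ref{res:main}.

\begin{theorem}\label{thm:main}
Let $m,n\ge2$ and $p\ge1$ be integers, let $\alpha\ge1$, and suppose that
\[
t:=\left\lfloor\frac1{36}\left(\frac{n}{\ln(mn)}\right)^{1/\lfloor\alpha\rfloor}\right\rfloor\ge3.
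\]
Consider a randomized $p$-pass algorithm that, for every collection of $m$ subsets of $[n]$ given in random order, outputs an $\alpha$-approximation of $\opt$ with probability at least $3/4$ over the order and its own randomness. Then its space is $s\ge2^{-15}\cdot mt/p$.
\end{theorem}

If $m\le\poly(n)$ and $n$ is large, then $n/\ln(mn)\ge\sqrt n$, so $t\ge3$ whenever $\alpha\le(\log_2n)/14$. Moreover, $t=\Omega(n^{1/\alpha}/\log n)$. Theorem~\ref{thm:main} therefore gives Result~\ref{res:main} and, in particular, Theorem~1 of~\cite{Assadi17}.

Section~\ref{sec:hard} constructs the instances, Section~\ref{sec:lower} analyzes the memory of the algorithm on them, and Section~\ref{sec:proof} concludes. Throughout, $a:=\lfloor\alpha\rfloor$ and $r:=\lfloor m/2\rfloor$.

\subsection{A Hard Input Distribution}\label{sec:hard}

Suppose that each element $e\in[n]$ has \emph{labels} $h_1(e),\ldots,h_r(e)\in[t]\cup\{\circ,\bullet\}$. Given subsets $A_1,B_1,\ldots,A_r,B_r$ of $[t]$, form the set cover instance
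\begin{equation}\label{eq:sets}
S_i:=\big\{e:h_i(e)\notin A_i\cup\{\circ\}\big\},\qquad T_i:=\big\{e:h_i(e)\notin B_i\cup\{\bullet\}\big\}\qquad(i\in[r]).
\end{equation}
If $m$ is odd, add one empty set.

\begin{lemma}\label{lem:gap}
There is a choice of labels such that, for all $A_1,B_1,\ldots,A_r,B_r\subseteq[t]$:
\begin{enumerate}
\item[(i)] if $A_i\cap B_i=\emptyset$ for some $i$, then $\opt\le2$;
\item[(ii)] if $A_i\cap B_i\ne\emptyset$ for every $i$, then $\opt>2\alpha$.
\end{enumerate}
\end{lemma}
\begin{proof}
Part~(i) holds for any labels, because $A_i\cap B_i=\emptyset$ implies $S_i\cup T_i=[n]$.

For part~(ii), draw all labels independently, giving probability $1/3$ to each of $\circ,\bullet$ and probability $1/(3t)$ to each number in $[t]$. A \emph{pattern} prescribes a number at $u$ indices $i\in[r]$ and a symbol $\circ$ or $\bullet$ at $v$ other indices, where $2u+v\le2a+1$. Since $u\le a$ and $3t\ge9$, the labels of a given element match a given pattern with probability
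\[
(3t)^{-u}\,3^{-v}\ge\tfrac13\,(3t)^{-u}\,9^{-(a-u)}\ge\tfrac13\,(3t)^{-a}\ge\frac{4a\ln(mn)}{n}.
\]
The last step uses the definition of $t$ and $12^a\ge12a$. There are at most $(r(t+2)+1)^{2a+1}\le(mn)^{3a}$ patterns. So the probability that some pattern is matched by no element is at most $(mn)^{3a}e^{-4a\ln(mn)}<1/2$. Fix labels for which every pattern is matched.

Now assume that every pair intersects, and choose at most $2a+1$ of the sets in~\eqref{eq:sets}. At index $i$, prescribe a number in $A_i\cap B_i$ if both $S_i$ and $T_i$ are chosen, $\circ$ if only $S_i$ is chosen, and $\bullet$ if only $T_i$ is chosen. This is a pattern, and an element matching it lies in none of the chosen sets. Hence $\opt\ge2a+2>2\alpha$.
\end{proof}

We fix these labels and draw the pairs as follows.

\begin{mdframed}
\textbf{Distribution $\dist$.} All choices are uniform and independent.
\begin{itemize}
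\item For each $i\in[r]$, choose a \emph{witness} $w_i\in[t]$ and put it in both $A_i$ and $B_i$.
\item For each $(i,\ell)\in[r]\times[t]$, choose an \emph{owner} $o_{i\ell}\in\{\mathsf A,\mathsf B\}$ and a \emph{sign} $z_{i\ell}\in\{-1,1\}$. If $\ell\ne w_i$ and $z_{i\ell}=1$, put $\ell$ in $A_i$ when the owner is $\mathsf A$, and in $B_i$ when it is $\mathsf B$.
\item Form the instance~\eqref{eq:sets}.
\end{itemize}
\end{mdframed}

\subsection{The Lower Bound for the Distribution $\dist$}\label{sec:lower}

Fix an algorithm as in Theorem~\ref{thm:main}. Cut the $m$ stream positions into four consecutive \emph{segments}, each of length at most $\lceil m/4\rceil$. The \emph{transcript} $\Pi$ lists the state of the algorithm at the end of every segment in every pass. It takes at most $2^{4ps}$ values, and together with $\rho$ it determines the output.

Call $F:=(w,o,\pi,\rho)$ the \emph{frame}. Once $F$ is fixed, $\Pi$ is a function of the $N:=r(t-1)$ signs $z_{i\ell}$ with $\ell\ne w_i$. Set
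\[
\eps:=\sqrt{8ps\ln2/N},
\]
which is the bound of Lemma~\ref{lem:bits} for $M=2^{4ps}$.

A \emph{probe} consists of a random frame $F$, a uniform index $i\in[r]$, and a uniform coordinate $k\in[t]\setminus\{w_i\}$. Write $j:=w_i$. For a fixed probe and $U,V\subseteq\{j,k\}$, let $P_{U,V}$ be the distribution of $\Pi$, over the random signs, after the replacement
\begin{equation}\label{eq:overwrite}
A_i\leftarrow(A_i\setminus\{j,k\})\cup U,\qquad B_i\leftarrow(B_i\setminus\{j,k\})\cup V.
\end{equation}
In subscripts we abbreviate $\{j\},\{k\},\{j,k\}$ to $j,k,jk$. The four arrows in Section~\ref{sec:techniques} correspond to the four terms of
\begin{align*}
L&:=\tv{P_{j,j}}{P_{jk,j}}+\tv{P_{j,j}}{P_{j,jk}},\\
L'&:=\tv{P_{k,k}}{P_{jk,k}}+\tv{P_{k,k}}{P_{k,jk}}.
\end{align*}
We first show that these are small on average.

\begin{lemma}\label{lem:arrows}
Over a random probe, $\EX[L]=\EX[L']\le2\eps$.
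\end{lemma}
\begin{proof}
Let $\Delta$ be the distance between the distributions of $\Pi$ given $z_{ik}=1$ and given $z_{ik}=-1$, with the probe fixed and no replacement made. Given $F$, the position $(i,k)$ is uniform among the $N$ non-witness positions. So $\EX[\Delta]\le\eps$ by Lemma~\ref{lem:bits}.

If $o_{ik}=\mathsf A$, then $\Delta$ is the first term of $L$, and if $o_{ik}=\mathsf B$, it is the second. Neither term depends on $o_{ik}$, because~\eqref{eq:overwrite} overwrites coordinate $k$. Since $o_{ik}$ is a fair coin independent of the rest of the probe, $\EX[L]=2\,\EX[\Delta]\le2\eps$.

Finally, $(w_i,k)$ is a uniform ordered pair of distinct coordinates, independent of the rest of the probe. Swapping its two entries preserves the distribution of the probe. The swap does not affect $A_i\setminus\{j,k\}$, $B_i\setminus\{j,k\}$, or any other pair, so it interchanges $L$ and $L'$.
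\end{proof}

Call a probe \emph{split} if $\pi$ places $S_i$ and $T_i$ in different segments.

\begin{lemma}\label{lem:table}
Every split probe satisfies $\tv{P_{jk,jk}}{P_{j,k}}\le2L+2L'$.
\end{lemma}
\begin{proof}
Fix the probe. Each sign affects at most one set of the instance, so the contents of the four segments are independent. For a possible transcript $\tau$, say that a segment \emph{agrees} with $\tau$ if, in every pass, it takes the algorithm from the state that $\tau$ specifies before the segment to the state that $\tau$ specifies after it. (The very first segment starts from the initial state.) This event depends only on the contents of that segment. By induction on time, $\Pi=\tau$ exactly when all four segments agree with $\tau$.

Thus $P_{U,V}(\tau)$ is a product of four probabilities. Only the factor for the segment of $S_i$ depends on $U$, and only the factor for the segment of $T_i$ depends on $V$. These are different factors, so $P_{U,V}(\tau)=f_U(\tau)\,g_V(\tau)$ for some functions $f_U,g_V$. In particular, $P_{U,V}P_{U',V'}=P_{U',V}P_{U,V'}$ pointwise, and Lemma~\ref{lem:corner} gives
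\begin{equation}\label{eq:square}
\tv{P_{U,V}}{P_{U',V'}}\le\tv{P_{U,V}}{P_{U',V}}+\tv{P_{U,V}}{P_{U,V'}}.
\end{equation}
Two applications of~\eqref{eq:square} yield $\tv{P_{j,j}}{P_{jk,jk}}\le L$ and $\tv{P_{k,k}}{P_{jk,jk}}\le L'$. By the triangle inequality through $P_{j,j}$ and through $P_{k,k}$, respectively,
\[
\tv{P_{jk,jk}}{P_{j,jk}}\le2L\qquad\text{and}\qquad\tv{P_{jk,jk}}{P_{jk,k}}\le2L'.
\]
A third application of~\eqref{eq:square}, with $(U,V)=(jk,jk)$ and $(U',V')=(j,k)$, completes the proof.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Draw a probe and the signs, and apply~\eqref{eq:overwrite} in two ways. With $(U,V)=(j,k)$, the $i$-th pair is disjoint, so $\opt\le2$ by Lemma~\ref{lem:gap}. With $(U,V)=(jk,jk)$, every pair intersects, so $\opt>2\alpha$.

In both cases the instance is determined by $(w,o,z,i,k)$ and is therefore independent of $(\pi,\rho)$. So the guarantee of the algorithm applies: its output is at most $2\alpha$ with probability at least $3/4$ in the first case, and with probability at most $1/4$ in the second. For a fixed probe, the output is a function of $\Pi$. Hence
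\[
\EX\big[\tv{P_{jk,jk}}{P_{j,k}}\big]\ge\frac12 .
\]
On the other hand, the probe fails to be split with probability at most $(\lceil m/4\rceil-1)/(m-1)\le1/4$. Bounding the distance by $1$ in that case, and using Lemmas~\ref{lem:table} and~\ref{lem:arrows} otherwise, we get
\[
\EX\big[\tv{P_{jk,jk}}{P_{j,k}}\big]\le\frac14+2\,\EX[L+L']\le\frac14+8\eps.
\]
It follows that $\eps\ge1/32$, that is, $ps\ge N/(2^{13}\ln2)$. Since $N=r(t-1)\ge\frac m3\cdot\frac{2t}3$, we conclude that $ps\ge2^{-15}\,mt$.
\end{proof}

\begin{remark}\label{rem:feasible}
If $m\ge2\log_2n+1$, the theorem also holds for algorithms that are promised that a cover exists. In the proof of Lemma~\ref{lem:gap}, the probability that some element has all its labels in $[t]$ is then at most $n3^{-r}<1/2$. We may therefore also require that every element has a label $\circ$ or $\bullet$. Such an element lies in some $T_i$ or $S_i$, whatever the pairs are.
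\end{remark}

\end{document}
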